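\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\let\eps=\varepsilon
\def\svec{\boldsymbol{s}}
\def\tvec{\boldsymbol{t}}
\def\uvec{\boldsymbol{u}}
\def\evec{\boldsymbol{e}}
\def\smax{s_{\max}}
\def\tmax{t_{\max}}
\def\U{\mathcal{U}}
\def\abs#1{\lvert#1\rvert}
\newcommand{\expect}{\operatorname{\mathbb E}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}

\title{Asymptotic enumeration of 0-1 matrices of every\\
shape and density with specified line sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $B(\svec,\tvec)$ for the number of $m\times n$ 0-1 matrices whose
row sums are $\svec$ and whose column sums are $\tvec$. Canfield, Greenhill
and McKay (2008) found an asymptotic formula for $B(\svec,\tvec)$ when the
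matrix is dense and nearly square. The same formula is known for sparse
matrices, and at intermediate densities when $m$ and $n$ are not too far
apart. We prove it for every ratio $m/n$ and every density. The main
hypothesis is a bound on the second and third moments of the line sums, and
each of the three terms in our error estimate is shown to be needed. As a
special case, the asymptotic formula for semiregular bipartite graphs
conjectured by Canfield and McKay (2005) holds for all values of the
parameters. The proof is elementary.
\end{abstract}

\section{Introduction}\label{s:intro}

Consider integer vectors $\svec=(s_1,\ldots,s_m)$ and
$\tvec=(t_1,\ldots,t_n)$ with $0\le s_j\le n$, $0\le t_k\le m$ and a common
sum~$N$. We denote by $B(\svec,\tvec)$ the number of $m\times n$ 0-1 matrices
having row sums $\svec$ and column sums $\tvec$; these matrices correspond to
the bipartite graphs with degrees $(\svec,\tvec)$. Put $s=N/m$, $t=N/n$,
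$\lambda=N/(mn)$, and
\[
 V=\lambda(1-\lambda)mn,\qquad R=\sum_{j=1}^m(s_j-s)^2,\qquad
 C=\sum_{k=1}^n(t_k-t)^2 .
\]
Define $E(\svec,\tvec)$ by
\[
 B(\svec,\tvec)=E(\svec,\tvec)\,\binom{mn}{N}^{\!-1}
 \prod_{j=1}^m\binom{n}{s_j}\prod_{k=1}^n\binom{m}{t_k}.
\]

Canfield, Greenhill and McKay~\cite{CGM} proved that
\begin{equation}\label{formula}
 E(\svec,\tvec)\sim
 \exp\Bigl(-\frac12\Bigl(1-\frac RV\Bigr)\Bigl(1-\frac CV\Bigr)\Bigr),
\end{equation}
with relative error $O(n^{-b})$ for a constant $b<\frac12$. Their hypotheses
require $m=n^{1+O(\eps)}$, $\lambda(1-\lambda)=\Omega(1/\log n)$,
$\abs{s_j-s}=O(n^{1/2+\eps})$ and $\abs{t_k-t}=O(m^{1/2+\eps})$ for a small
$\eps>0$, and they suggested that \eqref{formula} holds far more widely.
Greenhill, McKay and Wang~\cite{GMW} obtained \eqref{formula} for sparse
matrices. Liebenau and Wormald~\cite{LW} obtained it at intermediate
densities, for line sums close to their averages and under conditions that
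force $\max\{m,n\}=o(\min\{m,n\}^{3/2})$. For dense matrices of roughly square
shape, Barvinok and Hartigan~\cite{BH} and Isaev and McKay~\cite{IM} treated
much less regular line sums, by means of a different formula that involves the
solution of a system of nonlinear equations.

These results leave gaps even in the \emph{semiregular} case $R=C=0$. There
Canfield and McKay~\cite{CM} conjectured that a single formula is valid for
all parameters. They proved it in a dense range and for very oblong matrices,
the sparse range being due to McKay and Wang~\cite{MW}. Hasheminezhad and
McKay~\cite{HM} list the known cases and note that, for example,
$\lambda=\frac12$, $m=n^{2/3}$ is not among them.

Here we prove \eqref{formula} with no relation assumed between $m$, $n$ and
$\lambda$, except that an average line contains at least one 0 and one~1.
For $r=2,3$, let
\[
 \rho_r=1+\frac1m\sum_{j=1}^m\frac{\abs{s_j-s}^r}{(V/m)^{r/2}},\qquad
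 \gamma_r=1+\frac1n\sum_{k=1}^n\frac{\abs{t_k-t}^r}{(V/n)^{r/2}}.
\]
These quantities are bounded when the line sums fluctuate as they do in a
random matrix of density~$\lambda$.

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. Suppose that
$1\le s\le n-1$ and $1\le t\le m-1$, that $\abs{s_j-s}\le cn$ and
$\abs{t_k-t}\le cm$ for all $j,k$, and that
\[
 \eta:=\frac{\rho_3\gamma_3}{\sqrt{mn}}+\frac{\rho_2^2\gamma_2}{n}
      +\frac{\rho_2\gamma_2^2}{m}\le c .
\]
Then
\[
 B(\svec,\tvec)=\binom{mn}{N}^{\!-1}
 \prod_{j=1}^m\binom{n}{s_j}\prod_{k=1}^n\binom{m}{t_k}
 \exp\Bigl(-\frac12\Bigl(1-\frac RV\Bigr)\Bigl(1-\frac CV\Bigr)+O(\eta)\Bigr),
\]
where the implied constant is absolute.
\end{thm}

\begin{proof}
We indicate how the later sections combine. Let
\begin{equation}\label{Theta}
 \Theta(\svec,\tvec)=\log E(\svec,\tvec)
   +\frac12\Bigl(1-\frac RV\Bigr)\Bigl(1-\frac CV\Bigr),
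\end{equation}
so that the claim is $\Theta(\svec,\tvec)=O(\eta)$. The effect on
$B(\svec,\tvec)$ of moving one unit between two row sums is governed by the
expected \emph{codegree} of the two rows, that is, the expected number of
columns in which both have a~1. Section~\ref{s:trades} gives an exact
expression for this expectation and a first bound on it. The bound yields
entry probabilities in Section~\ref{s:entries}. Putting these back into the
exact expression gives a precise estimate, Theorem~\ref{codegree}, in
Section~\ref{s:codegree}. In Section~\ref{s:path} we deduce
Theorem~\ref{compare}, which says that
$\Theta(\svec,\tvec)=\Theta(\uvec^0,\tvec)+O(\eta)$ for a vector $\uvec^0$ of
nearly equal row sums. Section~\ref{s:constant} verifies the hypotheses of
Theorem~\ref{compare} and shows in~\eqref{last} that
$\Theta(\uvec^0,\tvec)=O(\eta)$.
\end{proof}

The plan of estimating ratios between neighbouring degree sequences and then
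normalizing is that of Liebenau and Wormald~\cite{LW}. The new ingredient is
the way the ratios are found. Identity~\eqref{exact} below shows the size of
the codegree correction directly, so only leading-order estimates are needed
and there is no fixed-point iteration. We also use switchings in the manner of
McKay~\cite{McKay}, and the operation of re-randomizing two lines, which is
familiar from the sampling algorithms of Verhelst~\cite{Verhelst} and Strona
et al.~\cite{Strona}.

Theorem~\ref{main} includes the three ranges of \cite{CGM,GMW,LW} in which
\eqref{formula} was known. Write $\smax$ and $\tmax$ for the largest row and
column sums.
\begin{itemize}
\item In the range of~\cite{CGM} we have $\eta=n^{-1+O(\eps)}$. More generally,
if $m/n$ is bounded above and below and $\lambda$ is bounded away from 0
and~1, then deviations of size $o(n^{2/3})$ give $\eta=o(1)$.
\item The range of~\cite{GMW}, for positive line sums, is
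$\smax\tmax=o(N^{2/3})$, $R+C=O(N^{4/3})$, $RC=O(N^{7/3})$. Here
$\eta=O(\smax\tmax\rho_2\gamma_2/N)=o(1)$.
\item For $m\le n$, the hypotheses of \cite[Theorem~1.1]{LW} imply
$s=o(t^{3/2})$, $\rho_r=O(s^{r/10})$ and $\gamma_r=O(t^{r/10})$. Hence
$\eta=O(m^{-1/5})$.
\end{itemize}
The formulas of \cite{BH,IM} and the full formula of~\cite{GMW} also apply to
some line sums for which $\eta$ is large, and we do not recover those cases.
The Appendix shows that \eqref{formula} can fail as soon as any one of the
three terms of $\eta$ stays away from zero.

\begin{cor}\label{regular}
Let $m\le n$, let all row sums equal $s$, and let all column sums equal~$t$,
where $1\le t\le m-1$. Then, as $n\to\infty$, uniformly in $m$ and~$t$,
\[
 B(\svec,\tvec)\sim\binom{mn}{N}^{\!-1}\binom ns^{\!m}\binom mt^{\!n}
   \Bigl(1-\frac1m\Bigr)^{(m-1)/2}.
\]
If $m\to\infty$, the relative error is $O(1/m)$.
\end{cor}

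\begin{proof}
By passing to subsequences, we may assume that $m\to\infty$ or that $m$ is
constant. In the first case Theorem~\ref{main} applies with $\eta\le3/m$, and
$(1-1/m)^{(m-1)/2}=e^{-1/2+O(1/m)}$. The second case is covered by Canfield
and McKay~\cite{CM}, who proved the displayed formula whenever
$2\le m=O((\lambda(1-\lambda)n)^{1/2-\eps})$ for some $\eps>0$; see
also~\cite{HM}.
\end{proof}

Corollary~\ref{regular} settles the asymptotic assertion of the conjecture
in~\cite{CM}. We do not address the finer quantitative form proposed there.

As observed in~\cite{CGM}, $E(\svec,\tvec)$ measures the dependence between the
row sums and the column sums of a random matrix with $N$ ones. It is their
joint probability divided by the product of their separate probabilities. This
gives the next corollary, which is proved in Section~\ref{s:constant}. Related
models were established in~\cite{MS,LW} for matrices much closer to square.

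\begin{cor}\label{indep}
Suppose that $m\le n\le e^{c^2m}$ and $n\le N\le mn-n$. Choose an $m\times n$
0-1 matrix with $N$ ones uniformly at random. The joint law of its row-sum
vector and its column-sum vector is within total variation distance $O(1/m)$
of the product of their laws.
\end{cor}

Throughout, $O(\,)$ denotes a bound with an absolute implied constant, except
in the comparisons above and in the Appendix, where fixed parameters may
enter. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$, and we abbreviate
\[
 \rho=\rho_2=1+R/V,\qquad \gamma=\gamma_2=1+C/V,\qquad
 \kappa=\rho/n+\gamma/m .
\]

\section{Expressing the codegree through pairs of columns}\label{s:trades}

Let $\sigma=1+\max_j\abs{s_j-s}$ and $\tau=1+\max_k\abs{t_k-t}$. Call
$(\svec,\tvec)$ \emph{$\eps$-moderate} if
\[
 \lambda\le\tfrac12+\eps,\qquad \sigma\le\eps n,\qquad \tau\le\eps m,\qquad
 \sigma\tau\le\eps N .
\]
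The definition is symmetric in rows and columns, so each result about such
pairs has a transposed version. By \emph{moderate} we mean $\eps$-moderate for
a sufficiently small absolute constant $\eps$. This constant is reduced
finitely many times as we proceed, and implied constants do not depend on it.

In Sections \ref{s:trades}--\ref{s:codegree}, the pair $(\svec,\tvec)$ is
moderate, $B(\svec,\tvec)>0$, and $X=(X_{jk})$ is a uniformly random matrix
with these line sums. Then $m,n\ge1/\eps$, $\smax\le0.6n$, $\tmax\le0.6m$,
$V\asymp N$, and
\begin{equation}\label{maxprod}
 \smax\tmax\le(s+\sigma)(t+\tau)\le(\lambda+3\eps)N .
\end{equation}
Since $\sum_j\abs{s_j-s}\le2N$, we have $\rho=O(\sigma)$, and similarly
$\gamma=O(\tau)$. Put
\[
 x_j=\abs{s_j-s}+\rho,\qquad y_k=\abs{t_k-t}+\gamma .
\]
For a set $J$ of one or two rows and a set $K$ of one or two columns, define
\[
 \Delta=\Delta(J,K)=\kappa+\frac1N\sum_{j\in J}x_j\sum_{k\in K}y_k .
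\]
Then $\Delta=O(\eps)$, and for $j\in J$ and $k\in K$,
\begin{equation}\label{small}
 \frac1m,\ \ \frac1n,\ \ \frac{x_jy_k}N,\ \ \frac{\gamma s_j}N,\ \
 \frac{\rho t_k}N\ =\ O(\Delta).
\end{equation}

We will often condition on a whole line and then delete it. Primes mark the
parameters of the matrix that remains.

\begin{lemma}\label{delete}
Let $(\svec,\tvec)$ be $\eps$-moderate with $\eps\le\frac1{20}$. Condition on
the entries of row $b$ and delete that row. The remaining matrix is uniform
among the matrices with its line sums, and these line sums are
$5\eps$-moderate. Moreover $N'\asymp N$, $N'=N(1+O(1/m+x_b/N))$, and
\[
 \rho'=O(\rho),\quad \gamma'=O(\gamma),\quad
 x'_j=O(x_j+x_b),\quad y'_k=O(y_k).
\]
\end{lemma}

\begin{proof}
Uniformity is immediate. We have $N-N'=s_b\le N/m+\abs{s_b-s}\le2\eps N$,
together with
\[
 s'-s=\frac{s-s_b}{m-1},\qquad \abs{t'_k-t'}\le\abs{t_k-t}+1 .
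\]
Hence $\sigma'\le2\sigma$, $\tau'\le2\tau$ and $\lambda'\le\lambda+\eps$, so the
new line sums are $5\eps$-moderate. A sum of squared deviations is least when
taken about the mean, so $R'\le R$ and
$C'\le\sum_k(t_k-t-X_{bk})^2\le2C+2N$. The stated bounds follow.
\end{proof}

\subsection{An exact identity}

For distinct rows $a,b$ and distinct columns $k,l$, define the codegrees
\[
 Y_{ab}=\sum_{i=1}^nX_{ai}X_{bi},\qquad Z_{kl}=\sum_{j=1}^mX_{jk}X_{jl}.
\]
Also define
\[
 I_j=\abs{X_{jk}-X_{jl}},\qquad d=\sum_{j=1}^m I_j=t_k+t_l-2Z_{kl},\qquad
 f(u)=\frac{(t_k-t_l)^2-u}{u(u-1)} ,
\]
suppressing the dependence on $k,l$. The expression $I_a/d$ is taken to be
zero when $I_a=0$, and similarly for expressions with the factor $I_aI_b$.

\begin{lemma}\label{trade}
For $k\ne l$ and $a\ne b$,
\begin{align}
 \expect(X_{ak}-X_{al})&=(t_k-t_l)\expect(I_a/d),\label{first}\\
 \expect Y_{ab}-\frac{s_as_b}n
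   &=\frac1{2n}\sum_{k\ne l}\expect\bigl(I_aI_bf(d)\bigr),\label{exact}
\end{align}
where the sum is over ordered pairs.
\end{lemma}

\begin{proof}
Condition on all columns except $k$ and $l$. This determines the $d$ rows with
$I_j=1$. On these rows the signs $X_{jk}-X_{jl}$ are uniformly distributed
subject to having sum $t_k-t_l$, which proves~\eqref{first}. The products of
the signs over ordered pairs of distinct rows add up to $(t_k-t_l)^2-d$. By
symmetry, the conditional expectation of $(X_{ak}-X_{al})(X_{bk}-X_{bl})$ is
therefore $I_aI_bf(d)$. Now use
\[
 Y_{ab}-\frac{s_as_b}n=\frac1{2n}\sum_{k\ne l}(X_{ak}-X_{al})(X_{bk}-X_{bl}).
 \qedhere
\]
\end{proof}

\subsection{Bounding the terms}

\begin{lemma}\label{switch}
For $k\ne l$ and $a\ne b$,
\[
 \Prob(I_a=1\mid d)=O\Bigl(\frac{d\,s_a}{N}\Bigr),\qquad
 \Prob(I_a=I_b=1\mid d)=O\Bigl(\frac{d(d-1)s_as_b}{N^2}\Bigr).
\]
\end{lemma}

\begin{proof}
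Fix the value of $d$ and take a matrix with $I_a=1$. Let $W$ be the set of
columns in which row $a$ has a~1. For $v=0,1$, let $L_v$ be the set of rows $j$
with $X_{jk}=X_{jl}=v$. We use two types of switching.
\begin{itemize}
\item[(0)] Choose $j\in L_0$ and $i\notin W$ with $X_{ji}=1$. Let $k^*$ be the
member of $\{k,l\}$ with $X_{ak^*}=1$.
\item[(1)] Choose $j\in L_1$ and $i\in W$ with $X_{ji}=0$. Let $k^*$ be the
member of $\{k,l\}$ with $X_{ak^*}=0$.
\end{itemize}
In both cases $i\notin\{k,l\}$, and we complement the four entries in
$\{a,j\}\times\{k^*,i\}$. The line sums and $d$ are unchanged, and afterwards
$I_a=0$ and $I_j=1$. The resulting matrix determines the type, and together
with $j$ it determines~$k^*$. So a given matrix arises in at most $ds_a$ ways
from switchings of type~0, and in at most $dn$ ways altogether. Let $F_v$ be
the number of switchings of type $v$ that can be applied to the original
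matrix.

Suppose that $\lambda\le\frac1{10}$. The rows outside $L_0$ contain at most
$(t_k+t_l)\smax$ ones, and the columns in $W$ contain at most $s_a\tmax$. By
\eqref{maxprod}, $F_0\ge N-3\smax\tmax\ge N/2$. Double counting gives
$\Prob(I_a=1\mid d)\le2ds_a/N$.

Suppose that $\lambda>\frac1{10}$. Then $s_a\ge s/2$, so it is enough to show
that $\Prob(I_a=1\mid d)=O(d/m)$. We may assume that $d\le m/4$. If $e$ is the
number of ones in $(L_0\cup L_1)\times W$, then $e\le\smax\tmax$ and
\[
 F_0+F_1=\sum_{j\in L_0}s_j+s_a\abs{L_1}-e
 \ge\bigl(\tfrac34(\lambda-\eps)-(\lambda+\eps)^2\bigr)mn\ge\frac{mn}{20}.
\]
Double counting gives $\Prob(I_a=1\mid d)\le20d/m$.

For the second assertion, condition on row $b$ with $I_b=1$. By
Lemma~\ref{delete}, the first assertion applies to the remaining matrix, in
which $d'=d-1$. Thus $\Prob(I_a=1\mid d,\,I_b=1)=O((d-1)s_a/N)$.
\end{proof}

\begin{lemma}\label{rough}
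Let $\Lambda_k=\sum_j(s_j-s)X_{jk}$. For $a\ne b$ and $k\ne l$,
\[
 \expect Y_{ab}=s_as_b\Bigl(\frac1n+O\Bigl(\frac\gamma N\Bigr)\Bigr),\quad
 \expect Z_{kl}=t_kt_l\Bigl(\frac1m+O\Bigl(\frac\rho N\Bigr)\Bigr),\quad
 \expect\Lambda_k=O(\rho t_k).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{switch}, the $(k,l)$ term of \eqref{exact} is
$O(s_as_b/N^2)\bigl((t_k-t_l)^2+t_k+t_l\bigr)$. Since
\begin{equation}\label{Msum}
 \frac1{2n}\sum_{k,l}\bigl((t_k-t_l)^2+t_k+t_l\bigr)=C+N=O(\gamma N),
\end{equation}
the first estimate follows. The second is its transpose. The transposes of
\eqref{first} and Lemma~\ref{switch} give
$\expect(X_{ak}-X_{bk})=O(\abs{s_a-s_b}\,t_k/N)$. Therefore
\[
 \expect\Lambda_k=\frac1{2m}\sum_{a,b}(s_a-s_b)\expect(X_{ak}-X_{bk})
 =O(Rt_k/N). \qedhere
\]
\end{proof}

\section{Estimating entry probabilities}\label{s:entries}

The next lemma is less precise than the edge probability formula
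of~\cite{LW}, but it holds for all moderate line sums.

\begin{lemma}\label{entry}
With $\Delta=\Delta(\{a\},\{k\})$,
\begin{align*}
 \Prob(X_{ak}=1)&=\frac{s_at_k}{N}\,(1+O(\Delta)),\\
 \Prob(X_{ak}=0)&=\frac{(n-s_a)(m-t_k)}{mn-N}\,(1+O(\Delta)).
\end{align*}
\end{lemma}

\begin{proof}
Let $j\ne a$. Switching within rows $a$ and $j$, between column $k$ and a column
that has the opposite pattern in those rows, shows that
\begin{equation}\label{balance}
 \expect\bigl(X_{ak}(1-X_{jk})(s_j-Y_{aj})\bigr)
 =\expect\bigl((1-X_{ak})X_{jk}(s_a-Y_{aj})\bigr).
\end{equation}
Condition on column $k$ and apply Lemma~\ref{rough} to the remaining matrix. If
$X_{ak}=1$ and $X_{jk}=0$, the conditional expectation of $s_j-Y_{aj}$ is
\[
 s_j-(s_a-1)s_j\Bigl(\frac1{n-1}+O\Bigl(\frac\gamma N\Bigr)\Bigr)
 =\frac{s_j(n-s_a)}{n-1}\,(1+O(\Delta)).
\]
If $X_{ak}=0$ and $X_{jk}=1$, the conditional expectation of $s_a-Y_{aj}$ is
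\[
 \frac{s_a}{n-1}\bigl(n-s_j+O(n\gamma s_j/N)\bigr).
\]
Substitute these into \eqref{balance} and sum over $j$. The value $j=a$ may be
included, since it contributes zero to both sides. Using
$\sum_js_jX_{jk}=st_k+\Lambda_k$, we obtain
\begin{equation}\label{summed}
\begin{split}
 &(1+O(\Delta))(n-s_a)\expect\bigl(X_{ak}(s(m-t_k)-\Lambda_k)\bigr)\\
 &\qquad=s_a\expect\Bigl((1-X_{ak})\bigl((n-s)t_k-\Lambda_k
     +O(n\gamma/N)(st_k+\Lambda_k)\bigr)\Bigr).
\end{split}
\end{equation}

Now condition on row $a$ instead. We have
$\Lambda_k=(s_a-s)X_{ak}+(s'-s)t'_k+\Lambda'_k$, so Lemmas \ref{delete}
and~\ref{rough} give
\[
 \expect(\Lambda_k\mid\text{row }a)=(s_a-s)X_{ak}+O\bigl(t_k(x_a/m+\rho)\bigr).
\]
By \eqref{small}, this is $O(N\Delta)$ when $X_{ak}=1$ and $O(nt_k\Delta)$ when
$X_{ak}=0$. Also $\gamma s/N=O(\Delta)$, $n\gamma/N\cdot t_k(x_a/m+\rho)
=O(nt_k\Delta)$, and $s(m-t_k)\asymp N$. Hence \eqref{summed} becomes
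\[
 (n-s_a)\,s\,(m-t_k)\Prob(X_{ak}=1)
 =s_a(n-s)\,t_k\Prob(X_{ak}=0)\,(1+O(\Delta)).
\]
Write $\pi_1=s_at_k/N$ and $\pi_0=(n-s_a)(m-t_k)/(mn-N)$. The last equation says
that $\pi_0\Prob(X_{ak}=1)=\pi_1\Prob(X_{ak}=0)(1+O(\Delta))$. The lemma follows
because
\[
 \pi_0+\pi_1=1+\frac{(s_a-s)(t_k-t)}{V}=1+O(\Delta). \qedhere
\]
\end{proof}

Define
\[
 w_a=\frac{m\,s_a(n-s_a)}{N(mn-N)}=\frac{s_a(n-s_a)}{nV}\asymp\frac{s_a}N,
 \qquad \bar d=\bar d_{kl}=t_k+t_l-\frac{2t_kt_l}m .
\]

\begin{lemma}\label{pair}
For $k\ne l$ and $\Delta=\Delta(\{a\},\{k,l\})$, we have
$\expect I_a=w_a\bar d\,(1+O(\Delta))$.
\end{lemma}

\begin{proof}
Condition on column $k$ with $X_{ak}=1$. In the remaining matrix,
$n'-s'_a=n-s_a$ and $mn'-N'=(mn-N)(1+O(1/n))$. Two applications of
Lemma~\ref{entry} give
\[
 \Prob(X_{ak}=1,\,X_{al}=0)=w_a\,\frac{t_k(m-t_l)}m\,(1+O(\Delta)).
\]
Add the corresponding estimate with $k$ and $l$ interchanged.
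\end{proof}

\section{Evaluating the expected codegree}\label{s:codegree}

Put
\[
 R^*=ms^{3/2}+\sum_j\abs{s_j-s}^3,\qquad C^*=nt^{3/2}+\sum_k\abs{t_k-t}^3 .
\]
The Cauchy--Schwarz inequality gives $R^2\le2N\sum_j\abs{s_j-s}^3$, and
similarly for~$C$. So, when $s,t\ge1$ and $V\asymp N$,
\begin{equation}\label{moments}
 \rho^2N=O(R^*),\qquad \gamma^2N=O(C^*),\qquad
 \eta\asymp\frac{R^*C^*}{N^3}+\kappa\rho\gamma .
\end{equation}
Finally, let $\bar\Gamma=(C-V)/V^2$. The purpose of this section is to prove
the following estimate.

\begin{thm}\label{codegree}
Let $(\svec,\tvec)$ be moderate, with $B(\svec,\tvec)>0$ and $s,t\ge1$. For
$a\ne b$,
\[
 \expect Y_{ab}=\frac{s_as_b}n+\frac{s_a(n-s_a)\,s_b(n-s_b)}{n^2}\,\Gamma,
\]
where $\Gamma=O(\gamma/N)$ and
\[
 \Gamma=\bar\Gamma+O\Bigl(\frac{(x_a+x_b)C^*}{N^3}+\frac{\kappa\gamma}N\Bigr).
\]
\end{thm}

\subsection{Estimating one term of the identity}

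\begin{lemma}\label{term}
Let $k\ne l$, $M=M_{kl}=(t_k-t_l)^2+t_k+t_l$ and
$\Delta=\Delta(\{a,b\},\{k,l\})$. Then
\[
 \expect\bigl(I_aI_bf(d)\bigr)
 =w_aw_b\bigl((t_k-t_l)^2-\bar d+O(M\Delta)\bigr).
\]
\end{lemma}

\begin{proof}
Write $h=t_k+t_l$, $Z=Z_{kl}$ and $\bar Z=t_kt_l/m$, so that
$d-\bar d=-2(Z-\bar Z)$. If $h\le1$, then $I_aI_b=0$ and $(t_k-t_l)^2=\bar d$,
so the lemma holds. Assume that $h\ge2$. We have $\bar d\ge0.4h$, and also
$\bar d\ge h-8/m$ when $h\le4$. It follows that
\[
 h/5\le\bar d-1\le h .
\]
We need three estimates.

First, condition on row $a$ with $I_a=1$. Then $w'_b=w_b(1+O(\Delta))$ and
$\bar d'=\bar d-1+O(h/m)$. Applying Lemma~\ref{pair} before and after the
deletion gives
\begin{equation}\label{m0}
 \expect(I_aI_b)=w_aw_b\,\bar d(\bar d-1)(1+O(\Delta)).
\end{equation}

Second, condition on rows $a$ and $b$ with $I_a=I_b=1$. Deleting them does not
change $Z$, and $t'_kt'_l=t_kt_l+O(h)$. By Lemma~\ref{rough} and~\eqref{small},
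the conditional expectation of $Z-\bar Z$ is $O(h/m+h^2\rho/N)=O(h\Delta)$.
Together with \eqref{m0}, this gives
\begin{equation}\label{m1}
 \expect\bigl(I_aI_b(d-\bar d)\bigr)=O(w_aw_bh^3\Delta).
\end{equation}

Third, condition on any row $j$ with $X_{jk}=X_{jl}=1$. By Lemma~\ref{rough},
the conditional expectation of $Z-1$ is
\[
 \frac{(t_k-1)(t_l-1)}{m-1}+O(h^2\rho/N)\le\bar Z+O(h^2\rho/N).
\]
Summing over $j$ gives
$\expect(Z(Z-1))\le(\bar Z+O(h^2\rho/N))\expect Z$. Since $Z,\bar Z\le h$ and
$\expect Z=\bar Z+O(h^2\rho/N)$, we find that
\begin{equation}\label{m2}
\begin{split}
 \expect(Z-\bar Z)^2
 &\le\expect Z+\bar Z(\bar Z-\expect Z)+O(h^2\rho/N)\expect Z\\
 &=O(h^2/m+h^3\rho/N)=O(h^2\Delta).
\end{split}
\end{equation}

Now expand $f$ about $\bar d$. We have $f(\bar d)=O(M/h^2)$ and
$f'(\bar d)=O(M/h^3)$. The polynomial
\[
 \psi(u)=(t_k-t_l)^2-u-u(u-1)\bigl(f(\bar d)+f'(\bar d)(u-\bar d)\bigr)
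\]
has a double zero at $\bar d$, and $\psi''=O(M/h^2)$ on $[0,h]$. Therefore
$\psi(d)=O(M(d-\bar d)^2/h^2)$. By the definition of $\psi$,
\[
 \expect\bigl(I_aI_bf(d)\bigr)
 =f(\bar d)\expect(I_aI_b)+f'(\bar d)\expect\bigl(I_aI_b(d-\bar d)\bigr)
  +\expect\frac{I_aI_b\,\psi(d)}{d(d-1)} .
\]
By \eqref{m0}, the first term is $w_aw_b((t_k-t_l)^2-\bar d+O(M\Delta))$. By
\eqref{m1}, the second is $O(w_aw_bM\Delta)$. By Lemma~\ref{switch}, the third
is $O(w_aw_b)\expect\abs{\psi(d)}$, which is $O(w_aw_bM\Delta)$ by~\eqref{m2}.
\end{proof}

\subsection{Summing over pairs of columns}

\begin{proof}[Proof of Theorem~\ref{codegree}]
If $s_as_b=0$, take $\Gamma=\bar\Gamma$. Otherwise $\Gamma$ is determined, and
$\Gamma=O(\gamma/N)$ by Lemma~\ref{rough}. Substitute Lemma~\ref{term}
into~\eqref{exact}. Since $\sum_{k,l}\bar d_{kl}=2nV$ and
$\sum_k\bar d_{kk}\le2N$, the main terms give
\[
 \frac1{2n}\sum_{k\ne l}\bigl((t_k-t_l)^2-\bar d_{kl}\bigr)=C-V+O(N/n).
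\]
For the error terms, let $z_k=\abs{t_k-t}+\sqrt t\ge1$. Then
$M_{kl}=O(z_k^2+z_l^2)$, $y_k\le z_k+\gamma$, and $z_k^2z_l\le z_k^3+z_l^3$.
Using \eqref{Msum} and~\eqref{moments},
\[
 \frac1n\sum_{k,l}M_{kl}(y_k+y_l)=O\Bigl(\sum_kz_k^3+\gamma^2N\Bigr)=O(C^*).
\]
The part $\kappa$ of $\Delta$ contributes $O(\kappa\gamma N)$ by \eqref{Msum},
and this absorbs $O(N/n)$. Hence
\[
 \expect Y_{ab}-\frac{s_as_b}n
 =w_aw_b\Bigl(C-V+O\Bigl(\frac{(x_a+x_b)C^*}N+\kappa\gamma N\Bigr)\Bigr).
\]
The theorem follows from $w_a=s_a(n-s_a)/(nV)$ and $V\asymp N$.
\end{proof}

\section{Varying the row sums}\label{s:path}

We now hold $\tvec$ fixed and allow the row-sum vector $\uvec$ to vary, always
with total~$N$. We write $B(\uvec)$, $E(\uvec)$, $\Theta(\uvec)$ and $R(\uvec)$
for the corresponding values. The symbols $\rho,\kappa,R^*,\eta$ continue to
refer to $(\svec,\tvec)$. By~\eqref{Theta},
\begin{equation}\label{Theta2}
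 \Theta(\uvec)=\log E(\uvec)+\tfrac12\bar\Gamma R(\uvec)+\tfrac12(1-C/V).
\end{equation}
Fix a vector $\uvec^0$ with total $N$ and all entries in
$\{\lfloor s\rfloor,\lceil s\rceil\}$. Placing the ones of successive columns
in the rows cyclically, and then permuting the rows, shows that $B(\uvec^0)>0$.

\begin{thm}\label{compare}
If $(\svec,\tvec)$ is moderate and $s,t\ge1$, then $B(\svec)>0$ and
\[
 \Theta(\svec)=\Theta(\uvec^0)+O(\eta).
\]
\end{thm}

\subsection{Moving along a segment}

A \emph{segment} is a sequence of row-sum vectors
$\uvec^{(i)}=\uvec+i(\evec_a-\evec_b)$ for $0\le i\le r$, where $r\ge1$ and
$\evec_a,\evec_b$ are distinct unit vectors.

\begin{lemma}\label{segment}
Assume the hypotheses of Theorem~\ref{compare} and let $g\ge\sqrt s$. Suppose
that every vector of a segment has all its entries in $[\min_js_j,\max_js_j]$,
has entries $a$ and $b$ within $g$ of~$s$, and satisfies
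$R(\uvec^{(i)})=O(\rho N)$. If $B$ is positive at one end of the segment, then
it is positive throughout, and
\[
 \Theta(\uvec^{(r)})-\Theta(\uvec^{(0)})=O(g^2\xi),\quad\text{where}\quad
 \xi=\frac{(g+\rho)C^*}{N^3}+\frac{\kappa\gamma}N .
\]
\end{lemma}

\begin{proof}
Each pair $(\uvec^{(i)},\tvec)$ is moderate. Let $p_i$ and $q_i$ be entries $a$
and $b$ of $\uvec^{(i)}$, and put
\[
 \alpha_i=p_i(n-q_i)/n,\qquad \beta_i=q_i(n-p_i)/n .
\]
When $B(\uvec^{(i)})>0$, let $\Gamma_i$ be the number supplied by
Theorem~\ref{codegree}. Then $\Gamma_i=\bar\Gamma+O(\xi)$, and both
$\alpha_i\Gamma_i$ and $\beta_i\Gamma_i$ are $O(\gamma\smax/N)=O(\eps)$. The
expected number of columns with entries $(0,1)$ in rows $(a,b)$ is
$q_i-\expect Y_{ab}=\beta_i(1-\alpha_i\Gamma_i)$. For the entries $(1,0)$ it is
$\alpha_i(1-\beta_i\Gamma_i)$.

Changing one such column from $(0,1)$ to $(1,0)$ is a bijection between
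matrices with a marked column. Hence, for $0\le i<r$,
\[
 B(\uvec^{(i)})\,\beta_i(1-\alpha_i\Gamma_i)
 =B(\uvec^{(i+1)})\,\alpha_{i+1}(1-\beta_{i+1}\Gamma_{i+1}),
\]
where a side is read as zero if its value of $B$ is zero. Since $\beta_i$ and
$\alpha_{i+1}$ are positive, positivity of $B$ passes along the segment in both
directions. Moreover,
$\binom n{p_i}\binom n{q_i}\beta_i
 =\binom n{p_{i+1}}\binom n{q_{i+1}}\alpha_{i+1}$, so
\begin{equation}\label{ratio}
 \frac{E(\uvec^{(i+1)})}{E(\uvec^{(i)})}
 =\frac{1-\alpha_i\Gamma_i}{1-\beta_{i+1}\Gamma_{i+1}} .
\end{equation}

Let $\phi_i(z)=\log(1-z\Gamma_i)+z\bar\Gamma$. For
$0\le z\le\max\{\alpha_i,\beta_i\}\le s+g$, we have by~\eqref{moments} that
\[
 \phi_i'(z)=O\bigl(\abs{\Gamma_i-\bar\Gamma}+(s+g)\gamma^2/N^2\bigr)=O(\xi).
\]
Multiplying the ratios \eqref{ratio} and regrouping,
\begin{align*}
 \log\frac{E(\uvec^{(r)})}{E(\uvec^{(0)})}
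 &=-\bar\Gamma\sum_{i=0}^{r-1}(\alpha_i-\beta_{i+1})
   +\phi_0(\alpha_0)-\phi_r(\beta_r)\\
 &\qquad+\sum_{i=1}^{r-1}\bigl(\phi_i(\alpha_i)-\phi_i(\beta_i)\bigr).
\end{align*}
We have $\phi_i(0)=0$, $s+g\le2g^2$, $r\le2g$ and
$\abs{\alpha_i-\beta_i}=\abs{p_i-q_i}\le2g$. So the terms involving the
functions $\phi_i$ total $O(g^2\xi)$. For the first sum, note that
\[
 \alpha_i-\beta_{i+1}=\Bigl(1-\frac1n\Bigr)(p_i-q_i+1)
 =\frac12\Bigl(1-\frac1n\Bigr)\bigl(R(\uvec^{(i+1)})-R(\uvec^{(i)})\bigr).
\]
Since $\abs{R(\uvec^{(r)})-R(\uvec^{(0)})}\le2g^2$ and $\bar\Gamma/n=O(\xi)$,
the lemma follows from~\eqref{Theta2}.
\end{proof}

\subsection{Choosing the path}

\begin{proof}[Proof of Theorem~\ref{compare}]
We join $\svec$ to $\uvec^0$ by segments, in two stages.

In the first stage, let $g$ be the difference between the largest and smallest
entries of the current vector. As long as $g>2\sqrt s$, move
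$\lfloor g/2\rfloor$ units from a largest entry to a smallest entry. Both
entries stay within $g$ of~$s$, and $R(\uvec)$ decreases at every unit step.
Over the whole segment, $R(\uvec)$ decreases by at least
$(g^2-1)/2\ge g^2/3$, so the stage terminates. The derivative of $\abs{v-s}^3$
increases by at least $\frac32\ell^2$ across any interval of length~$\ell$.
Hence $\sum_j\abs{u_j-s}^3$ decreases by at least
\[
 \frac32\int_0^{\lfloor g/2\rfloor}(g-2v)^2\,dv\ge\frac{g^3-1}4\ge\frac{g^3}5 .
\]

At the start of the second stage, the entries lie in an interval of length at
most $2\sqrt s$ that contains $\lfloor s\rfloor$ and $\lceil s\rceil$.
Repeatedly choose $a$ and $b$ with $u_a<u^0_a$ and $u_b>u^0_b$, and move units
from $b$ to $a$ until one of these two entries agrees with $\uvec^0$. This
takes at most $m$ segments. For each of them we may take $g=2\sqrt s$, and
$R(\uvec)\le4N$ throughout.

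Every segment satisfies the hypotheses of Lemma~\ref{segment}. Since
$B(\uvec^0)>0$, it follows that $B$ is positive along the whole path. Summing
over all segments,
\[
 \sum g^2\le3R+4N=O(\rho N),\qquad \sum g^3\le8R^* .
\]
By Lemma~\ref{segment} and~\eqref{moments},
\[
 \Theta(\svec)-\Theta(\uvec^0)
 =O\Bigl(\frac{(R^*+\rho^2N)C^*}{N^3}+\kappa\rho\gamma\Bigr)=O(\eta). \qedhere
\]
\end{proof}

\section{Determining the remaining constant}\label{s:constant}

Theorem~\ref{main} is invariant under complementing the matrix and under
transposing it, so we assume from now on that $\lambda\le\frac12$ and $m\le n$.
Its hypotheses give $m\ge1/c$, and hence $\sigma\le2cn$ and $\tau\le2cm$. Also
$\sigma^3=O(R^*)$ and $\tau^3=O(C^*)$, so \eqref{moments} yields
\begin{equation}\label{sigtau}
 \sigma\tau=O(\eta^{1/3}N).
\end{equation}
Thus $(\svec,\tvec)$ is moderate if $c$ is small enough, and
Theorem~\ref{compare} applies. It remains to estimate $\Theta(\uvec^0)$.

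Consider two probability distributions on row-sum vectors:
\[
 P_0(\uvec)=\binom{mn}N^{\!-1}\prod_{j=1}^m\binom n{u_j},\qquad
 P_1(\uvec)=B(\uvec)\prod_{k=1}^n\binom m{t_k}^{\!-1}.
\]
The first arises from a uniformly random matrix with $N$ ones. The second
arises when the columns are independent and column $k$ is uniform subject to
having sum~$t_k$. Note that $E(\uvec)=P_1(\uvec)/P_0(\uvec)$. We write
$\expect_i$ and $\Var_i$ for the mean and variance under~$P_i$. Let $\U$ be the
set of row-sum vectors with
\[
 \sum_j\abs{u_j-s}^3\le K_0\,ms^{3/2},
\]
where $K_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{typical}
Suppose that $\lambda\le\frac12$ and $s\ge1$. Then
\[
 \expect_0R(\uvec)=V\,\frac{mn-n}{mn-1},\qquad \expect_1R(\uvec)=V-\frac Cm,
\]
and for $i=0,1$ we have $\Var_iR(\uvec)=O(ms^2)$ and $P_i(\U)=1-O(1/m)$.
\end{lemma}

\begin{proof}
Each $u_j$ has mean $s$. It is hypergeometric under $P_0$, and under $P_1$ it
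is a sum of independent indicators with means $t_k/m$. The variances of these
distributions give the two expectations.

A sum of independent indicators with mean $s\ge1$ has each of its first six
cumulants $O(s)$, so its sixth central moment is $O(s^3)$. The same bound holds
under $P_0$, because a continuous convex function of a hypergeometric variable
has expectation at most that for the corresponding binomial
variable~\cite[Theorem~4]{Hoeffding}. Hence
$\expect_i\abs{u_j-s}^r=O(s^{r/2})$ for $1\le r\le6$.

A uniformly random permutation of a fixed list is negatively associated, and
so is a union of independent negatively associated families~\cite{JP}. This
applies to the matrix entries in both models. Consequently
$\operatorname{Cov}(\chi(u_j),\chi(u_{j'}))\le0$ whenever $j\ne j'$ and $\chi$
is monotone. Write $\abs{v-s}^r$ as the sum of the monotone functions
$\max\{v-s,0\}^r$ and $\max\{s-v,0\}^r$. For $r=2,3$ we obtain
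\[
 \Var_i\sum_j\abs{u_j-s}^r\le2\sum_j\expect_i\abs{u_j-s}^{2r}=O(ms^r).
\]
The case $r=2$ is the variance bound. The case $r=3$ and Chebyshev's
inequality give the estimate of $P_i(\U)$.
\end{proof}

Let $\uvec\in\U$. The values of $\rho_2$ and $\rho_3$ for $\uvec$ are $O(1)$, so
the value of $\eta$ for $(\uvec,\tvec)$ is $O(\eta)$. Since $m\le n$, we also
have $\max_j\abs{u_j-s}=O(m^{1/3}s^{1/2})=O(n^{5/6})$. Together with
\eqref{sigtau}, applied to $(\uvec,\tvec)$, this shows that $(\uvec,\tvec)$ is
moderate when $c$ is small enough. By Theorem~\ref{compare},
\begin{equation}\label{onU}
 \log E(\uvec)=\Theta(\uvec^0)
  -\frac12\Bigl(1-\frac{R(\uvec)}V\Bigr)\Bigl(1-\frac CV\Bigr)+O(\eta)
 \qquad(\uvec\in\U).
\end{equation}
By Lemma~\ref{typical} and the Cauchy--Schwarz inequality, conditioning on $\U$
changes $\expect_iR(\uvec)$ by at most
\[
 \frac{\sqrt{(1-P_i(\U))\Var_iR(\uvec)}}{P_i(\U)}=O(s)=O(V/m).
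\]
Therefore $\expect_i(1-R(\uvec)/V\mid\U)=O(\gamma/m)$. As $\abs{1-C/V}\le\gamma$
and $\gamma^2/m\le\eta$, equation~\eqref{onU} gives
\[
 \expect_i\bigl(\log E(\uvec)\mid\U\bigr)=\Theta(\uvec^0)+O(\eta)\qquad(i=0,1).
\]
On the other hand, Jensen's inequality, applied to $E$ under $P_0$ and to $1/E$
under $P_1$, gives
\[
 \expect_0\bigl(\log E(\uvec)\mid\U\bigr)\le\log\frac{P_1(\U)}{P_0(\U)}
 \le\expect_1\bigl(\log E(\uvec)\mid\U\bigr).
\]
The middle expression is $O(1/m)=O(\eta)$. We conclude that
\begin{equation}\label{last}
 \Theta(\uvec^0)=O(\eta),
\end{equation}
which completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{indep}]
We may assume that $\lambda\le\frac12$ and that $m$ is large. Choose $\svec$ and
$\tvec$ independently from their two laws. The total variation distance in
question is $\expect\max\{0,1-E(\svec,\tvec)\}$.

By Lemma~\ref{typical} and its transpose, $\rho_3$ and $\gamma_3$ are $O(1)$
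except with probability $O(1/m)$. By Hoeffding's inequality for sampling
without replacement~\cite{Hoeffding}, the bounds $\abs{s_j-s}\le cn$ and
$\abs{t_k-t}\le cm$ all hold except with probability at most
$2me^{-2c^2n}+2ne^{-2c^2m}=O(1/m)$. Outside these exceptional events,
Theorem~\ref{main} gives
\[
 1-E(\svec,\tvec)\le\tfrac12\abs{1-R/V}\,\abs{1-C/V}+O(1/m).
\]
By Lemma~\ref{typical} and independence, the right side has expectation
$O((mn)^{-1/2}+1/m)=O(1/m)$.
\end{proof}

\section*{Appendix: Testing the error term}

For each of the three terms of $\eta$, we give a family of line sums that
satisfies the hypotheses of Theorem~\ref{main}, for which the other two terms
tend to zero, and for which $\Theta$ has a nonzero limit. Below, $\delta>0$ is
a small constant.

\medskip\noindent\emph{The first term.}
Let $m=n\to\infty$ and let every column sum be~1. Take one row sum equal
to~$r$, take $n-r$ further row sums equal to~1, and let the rest be~0. Then
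$B=n!/r!$, $V=n-1$, $R=r(r-1)$ and $C=0$, and
\[
 E=\prod_{i=0}^{n-1}\Bigl(1-\frac i{n^2}\Bigr)
   \prod_{i=0}^{r-1}\Bigl(1-\frac in\Bigr)^{-1}.
\]
For $1\le r=O(n^{2/3})$, expanding the logarithms gives
\[
 \Theta=\frac1{3n}+\frac{r^3}{6n^2}+O\Bigl(\frac{r^2}{n^2}+\frac{r^4}{n^3}\Bigr),
 \qquad\text{while}\qquad \eta\asymp\frac1n+\frac{r^3}{n^2}.
\]
So the error in Theorem~\ref{main} has exact order $\eta$ throughout this
range. For $r\sim\delta n^{2/3}$ we have $\Theta\to\delta^3/6$, and the second
and third terms of $\eta$ tend to zero.

\medskip\noindent\emph{The second and third terms.}
Fix a rational number $\lambda_0\in(0,c)$. Start with semiregular line sums of
density $\lambda_0$ for an $m\times n_0$ matrix, where $m\to\infty$ and
$n_0\ge m^2$. Append $r\sim\delta n_0/\sqrt m$ columns with sum zero, and let
$n=n_0+r$. The subscript 0 will refer to the original line sums. With
$z=C/(mV)$, we have
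\[
 R=0,\qquad V_0=(1-z)V,\qquad
 z\sim\frac{\lambda_0\delta}{(1-\lambda_0)\sqrt m}.
\]
The new columns change neither $B$ nor $\prod_k\binom m{t_k}$. Stirling's
formula therefore gives $E/E_0=(V/V_0)^{(m-1)/2}(1+O(m/n))$, and
$\log E_0=-\frac12+O(1/m)$ by Theorem~\ref{main}. Hence
\[
 \Theta=-\frac{m-1}2\log(1-z)-\frac{mz}2+O(1/m)
 \longrightarrow\frac{\lambda_0^2\delta^2}{4(1-\lambda_0)^2}.
\]
Here $\rho_2=\rho_3=1$, $\gamma_2\sim mz$ and $\gamma_3=O(m)$, so only the third
term of $\eta$ stays away from zero. Transposing gives the example for the
second term.

\end{document}
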